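\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{\vspace{-1cm} Constructing very dense graphs with asymptotically minimum Hadwiger number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
Answering questions of Mader and Thomason, Fox constructed dense graphs with sublinear Hadwiger number, and asked for explicit graphs which do as well as random graphs. We construct such graphs, with the optimal constant factor, when the density is close to one. If $b$ grows faster than every power of $\log n$ and more slowly than every power of $n$, our graph on $n$ vertices has density at least $1-1/b$ and Hadwiger number $(1+o(1))n/\sqrt{\log_b n}$, which is the least possible. We also treat the case where $b$ is a power of $n$, bound the Hadwiger number of every large induced subgraph, and give an asymptotically optimal solution of Thomason's problem with many colors. For fixed density, matching the random graph remains open.
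\end{abstract}

\section{Introduction}

A {\it clique minor} of order $t$ in a graph $G$ is a collection of $t$ disjoint connected vertex sets, every two of which are joined by an edge. The largest such $t$ is the {\it Hadwiger number} $h(G)$. A basic extremal question is how small this parameter can be in a graph with many edges. Kostochka \cite{K84} and Thomason \cite{Th84} proved that the average degree needed to force a clique minor of order $t$ is $\Theta(t\sqrt{\log t})$.

The known extremal examples are random. By a theorem of Bollob\'as, Catlin, and Erd\H{o}s \cite{BCE}, for fixed $p$ and $b=1/(1-p)$, almost surely
\begin{equation}\label{random}
h(G(n,p))=(1+o(1))\frac{n}{\sqrt{\log_b n}}.
\end{equation}
Thomason \cite{Th01} showed that no sufficiently well connected graph of density $p$ has an asymptotically smaller Hadwiger number.

Explicit examples have been much harder to find. Mader asked for a dense graph with $h(G)=o(n)$. Thomason \cite{Th00} found clique minors of linear size in many of the usual pseudorandom graphs, and asked for a graph such that both it and its complement have Hadwiger number $o(n)$. Fox \cite{Fox} solved both problems by blowing up a small graph found by exhaustive search. We call a graph or an edge-coloring on $n$ vertices {\it explicit} if, given the parameters and two vertices, their adjacency or color can be computed in time polynomial in $\log n$. Fox's explicit graphs have Hadwiger number $O(n/\sqrt{\log\log\log n})$. If time polynomial in $n$ is allowed, his bound becomes $O(n/\sqrt{\log\log n})$. He posed the problem of matching the random graph.

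Here we match (\ref{random}), including the constant factor, once $1-p$ tends to zero faster than every power of $1/\log n$. As in \cite{Fox}, the upper bounds hold for the following parameter, which is due to Fox and, independently, to Seymour.

\begin{definition}
A {\it bramble} is a collection of connected vertex sets, every two of which intersect or are joined by an edge. The {\it fractional Hadwiger number} $h_f(G)$ is the largest total weight of a nonnegative weighting of a bramble in which the sets through any one vertex have total weight at most $1$.
\end{definition}

We have $h(G)\le h_f(G)$, and replacing each vertex of $G$ by a clique of order $r$ gives a graph of Hadwiger number at most $r\,h_f(G)$ (see \cite{Fox}). Our upper bounds therefore pass to blow-ups.

\begin{theorem}\label{main}
Let $b=b(n)$ be an integer with $\log b/\log\log n\to\infty$. In each of the following cases there is an explicit graph $G$ on $n$ vertices with edge density at least $1-1/b$ and the stated property.
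\begin{enumerate}
\item[(a)] If $\log_b n\to\infty$, then $h(G)$ and $h_f(G)$ are both $(1+o(1))n/\sqrt{\log_b n}$.
\item[(b)] If $\log_b n\to\lambda$, where $\lambda>1$ is not the square of an integer, then $h(G)$ and $h_f(G)$ are both $(1+o(1))n/\lceil\sqrt{\lambda}\,\rceil$.
\end{enumerate}
In both cases, every graph on $n$ vertices with edge density at least $1-1/b$ has Hadwiger number at least $(1-o(1))h(G)$.
\end{theorem}

The upper bounds make no use of connectivity. A {\it complete family} is a collection of disjoint nonempty vertex sets, every two of which are joined by an edge, and its {\it breadth} is the size of its largest member. Such families are studied in \cite{CFS} under the name weakly complete sequences. In a random graph of density $1-1/b$, a first moment calculation shows that a complete family of breadth at most $d$ has $O(d\,b^{d^2}\log n)$ members. We obtain nearly the same power of $b$ explicitly, with one graph serving for all $d$.

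\begin{theorem}\label{breadth}
There is an absolute constant $C\ge 2$ such that, for all integers $n\ge 4$ and $2\le b\le n$, there is an explicit graph $G$ on $n$ vertices with the following properties.
\begin{enumerate}
\item[(a)] Every vertex has at most $(n-1)/b$ nonneighbors.
\item[(b)] For every $d\ge1$, each complete family of breadth at most $d$ has at most $b^{d^2+2}(\log n)^{Cd^2}$ members.
\item[(c)] With $\beta=b(\log n)^C$, every induced subgraph $G'$ on $n'\ge\beta^4$ vertices satisfies
$$h_f(G')\le \frac{n'}{\sqrt{\log_\beta n'-3}}+\frac{n'}{\log n}.$$
\end{enumerate}
\end{theorem}

In particular, for fixed $b$ and $\epsilon>0$, every induced subgraph whose order $n'$ exceeds a suitable power of $\log n$ has Hadwiger number at most $\epsilon n'$.

Thomason's problem asks for a $2$-coloring of the edges of $K_n$ such that deleting either color leaves a graph with small Hadwiger number. The same question makes sense for $q$ colors, and for large $q$ we answer it optimally.

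\begin{theorem}\label{colors}
Suppose $\log q/(\log\log n)^2\to\infty$ and $\log_q n\to\infty$. There is an explicit $q$-coloring of the edges of $K_n$ such that deleting any one color leaves a graph with fractional Hadwiger number at most $(1+o(1))n/\sqrt{\log_q n}$. On the other hand, every $q$-coloring has a color whose deletion leaves Hadwiger number at least $(1-o(1))n/\sqrt{\log_q n}$.
\end{theorem}

We deduce this from a stronger statement, in which the colors between two sets can be prescribed arbitrarily.

\begin{theorem}\label{patterns}
There is an absolute constant $C$ such that, for all integers $n\ge4$ and $2\le q\le n$, there is an explicit $q$-coloring $\chi$ of the edges of $K_n$ with the following property. Let $d\ge 1$ satisfy
\begin{equation}\label{budget}
(d^2+1)\left(\log q+C(\log\log n)^2\right)\le\log n,
\end{equation}
and let $M$ be any $d\times d$ matrix of colors. Among any $n/\log^2 n$ or more pairwise disjoint $d$-tuples of distinct vertices there are two, $(x_1,\ldots,x_d)$ and $(y_1,\ldots,y_d)$, with $\chi(x_i,y_j)=M_{ij}$ for all $i$ and $j$.
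\end{theorem}

Both constructions use randomness extractors in place of exhaustive search. The complement of the graph in Theorem \ref{breadth} is an expander of the kind introduced by Wigderson and Zuckerman \cite{WZ}. We repeatedly use the fact that two large vertex sets have large subsets with no edge between them, an argument in the spirit of the work of Babai, Frankl, and Simon \cite{BFS} on set disjointness.

That argument cannot work for two colors at once, since a large monochromatic pair of sets contains no edge of another color. Theorem \ref{patterns} is instead related to non-malleable two-source extractors. Its proof borrows alternating extraction from Dziembowski and Pietrzak \cite{DP}, the use of short labels to break correlations from Cohen \cite{Co} and Chattopadhyay, Goyal, and Li \cite{CGL}, and the idea of multiplying the amount of independence in each round from Chattopadhyay and Liao \cite{CL}. Li \cite{Li} recently constructed non-malleable two-source extractors with long output for a constant number of correlated inputs. We need $d^2$ correlated inputs with $d$ unbounded, and the outputs must together have length $(1-o(1))\log n$ and take every possible value.

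Our results do not settle Fox's problem for fixed $p$. In that case the bound in Theorem \ref{breadth} exceeds (\ref{random}) by a factor of order $\sqrt{\log\log n}$.

\vspace{0.1cm}
\noindent {\bf Organization:} Section \ref{sect2} contains one upper bound and one lower bound valid for general graphs. We prove Theorems \ref{main} and \ref{breadth} in Section \ref{sect3}, and Theorems \ref{colors} and \ref{patterns} in Section \ref{sect4}. The last section discusses what remains open. Logarithms with no indicated base are in base $2$.

\section{Bounds on the Hadwiger number}\label{sect2}

The following lemma reduces our upper bounds to statements about complete families. It is the argument used in \cite{Fox} for random graphs.

\begin{lemma}\label{reduce}
If $G$ has $n$ vertices and each complete family of breadth at most $d$ has at most $T$ members, then $h_f(G)\le \frac{n}{d+1}+dT$.
\end{lemma}
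\begin{proof}
Take a weighted bramble as in the definition of $h_f(G)$. Adding the constraints at all vertices shows that the sets with more than $d$ vertices have total weight at most $n/(d+1)$. Among the other sets, choose a maximal disjoint collection. It is a complete family, so its union has at most $dT$ vertices. This union meets every set of size at most $d$ in the bramble, so those sets have total weight at most $dT$.
\end{proof}

For the lower bound we adapt the random partition argument of Thomason \cite{Th01} to densities tending to one.

\begin{proposition}\label{lower}
Let $n$ be sufficiently large and $b\ge\log^4 n$. Suppose the positive integer $d\le\log n$ satisfies
$$\left(\frac{b}{4\log^2 n}\right)^{d^2}\ge n\log n.$$
Then every graph $G$ on $n$ vertices with edge density at least $1-1/b$ has $h(G)\ge\left(1-O(1/\log n)\right)n/d$.
\end{proposition}
\begin{proof}
Let $\omega=\log n$ and $\theta=2\omega/b$. Delete the vertices with more than $\omega n/b$ nonneighbors. There remain $n'\ge(1-1/\omega)n$ vertices, each with at most $\theta n'$ nonneighbors. Among them choose disjoint $d$-sets $A_1,\ldots,A_t$ uniformly at random, where $t=\lfloor n'/d\rfloor$.

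Let $Z_i$ be the set of remaining vertices outside $A_i$ with no neighbor in $A_i$. A given vertex lies in $Z_i$ with probability at most $\theta^d$, so $|Z_i|>\omega\theta^d n'$ with probability at most $1/\omega$. The probability that $A_i$ is not a clique is at most $d^2\theta\le2/\omega$. Given any $A_i$ with $|Z_i|\le\omega\theta^dn'$, the probability that some other $A_j$ lies in $Z_i$ is at most
$$t\left(\frac{|Z_i|}{n'-d}\right)^d\le n(2\omega\theta^d)^d\le n(2\omega\theta)^{d^2}\le\frac1\omega.$$
Hence, with probability at least $1-4/\omega$, the set $A_i$ is a clique joined by an edge to every other $A_j$. For some outcome at least $(1-4/\omega)t$ of the sets have this property, and they form a clique minor.
\end{proof}

\section{Very dense graphs with minimum Hadwiger number}\label{sect3}

We first state the results on extractors that we use. For a random variable $Z$ with values in a finite set, $\dist(Z)$ denotes the total variation distance between its distribution and the uniform distribution on that set.

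\begin{definition}
A map $E:\{0,1\}^\ell\times\{0,1\}^s\to\{0,1\}^m$ is a {\it $(k,\epsilon)$-extractor} if $\dist(z,E(x,z))\le\epsilon$ whenever $x$ is uniform on a set of at least $2^k$ strings and the {\it seed} $z$ is uniform and independent of $x$. It is {\it balanced} if, for each $z$, the map $E(\cdot,z)$ takes every value exactly $2^{\ell-m}$ times.
\end{definition}

These are usually called strong extractors. The condition is vacuous if $k>\ell$. Part (a) of the next lemma is due to Guruswami, Umans, and Vadhan \cite{GUV} (see also \cite{RSW} for the passage to strong extractors). Part (b) is Trevisan's extractor \cite{Tr}, as improved by Raz, Reingold, and Vadhan \cite{RRV}.

\begin{lemma}\label{ext}
Let $\ell\ge2$ and $m\ge1$. The following extractors exist and can be evaluated in time polynomial in $\ell$, $m$, and $s$.
\begin{enumerate}
\item[(a)] For $0<\epsilon\le1/2$ and any seed length $s\ge c\log(\ell/\epsilon)$, a $(2m+s,\epsilon)$-extractor. Here $c\ge1$ is an absolute constant.
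\item[(b)] For fixed $\alpha>0$ and some seed length $s=O(\log^3\ell)$ not depending on $m$, a $(\lceil(1+\alpha)m\rceil+s,1/10)$-extractor for which every map $E(\cdot,z)$ is linear over $\F_2$.
\end{enumerate}
\end{lemma}

To control the density of our graphs we need balanced extractors.

\begin{lemma}\label{balanced}
Let $\ell\ge 2$ and $1\le m\le\ell$. There are balanced $(k,1/5)$-extractors, computable in time polynomial in $\ell$, with
\begin{enumerate}
\item[(a)] $s=\lceil c\log(10\ell)\rceil$ and $k=3m+s+4$;
\item[(b)] $s$ as in Lemma \ref{ext}(b) and $k=\lceil(1+\alpha)m\rceil+s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $E_0$ be given by Lemma \ref{ext}(a) with $\epsilon=1/10$. Write $x=(x',x'')$ with $x''\in\F_2^m$, and set $E(x,z)=E_0((x',0),z)+x''$. This map is balanced. Split a set of at least $2^k$ strings according to $x''$. The parts of size less than $2^{2m+s}$ together contain at most a $1/16$ fraction of the set. On every other part, the distance from uniform is at most $1/10$. The total error is less than $1/5$.

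For (b), start with Lemma \ref{ext}(b), and replace each map $E(\cdot,z)$ which is not surjective by the projection to the first $m$ coordinates. The output for such a seed had distance at least $1/2$ from uniform, so the error at most doubles. Surjective linear maps are balanced.
\end{proof}

Let $\ell=\lceil\log n\rceil$, and identify the vertices with the first $n$ strings in $\{0,1\}^\ell$. Given $E$, let $G_E$ be the graph in which
$$x\text{ and }y\text{ are adjacent}\quad\Longleftrightarrow\quad E(x,z)\ne E(y,z)\text{ for every seed }z.$$
This graph is explicit if $s=O(\log\ell)$, as we can run through all seeds. For longer seeds we use a variant. If $s$ is any seed length, Lemma \ref{shorten} below replaces the extractor by one with $O(\log \ell)$ seed bits which is good enough for our purpose, so we isolate the property that is needed.

Say that $E$ has the {\it $k$-popularity property} if, for all $X,Y\subseteq\{0,1\}^\ell$ of size at least $2^k$, there are $z$ and $u$ such that $E(\cdot,z)=u$ on at least a $2^{-m-1}$ fraction of $X$ and on at least a $2^{-m-1}$ fraction of $Y$.

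\begin{lemma}\label{popular}
If $\epsilon<1/4$, then every $(k,\epsilon)$-extractor has the $k$-popularity property.
\end{lemma}
\begin{proof}
Suppose a fraction $\rho$ of the pairs $(z,u)$ fail the condition for $X$. For uniform $x\in X$ and uniform $z$, the pair $(z,E(x,z))$ is one of them with probability at most $\rho/2$. Thus $\rho/2\le\epsilon$ and $\rho<1/2$. The same holds for $Y$, so some pair works for both.
\end{proof}

To shorten the seed we first compress the input to $O(m)$ bits and then cut it into many short blocks, as is standard. The linear version of the outcome that we need is the following consequence of the construction in \cite{GUV}, for which we give a direct reduction to Lemma \ref{ext}(a). It is used only for Theorem \ref{main}(b).

\begin{lemma}\label{shorten}
For each fixed positive integer $g$ there is $s=O(\log\ell)$ such that, for every $m$ divisible by $g$ with $m\le \ell$, there is a balanced $(k,1/5)$-extractor with seed length $s$, output length $m$, and $k=m+2m/g+O(\log\ell)$, computable in time polynomial in $\ell$.
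\end{lemma}
\begin{proof}
Let $m_0=m/g$, $\epsilon=1/(10g)$, and $s_0=\lceil c\log(\ell/\epsilon)\rceil$. Let $E_0$ be the $(2m_0+s_0,\epsilon)$-extractor with output length $m_0$ from Lemma \ref{ext}(a). Fix $g$ disjoint blocks of $m_0$ coordinates. Let $x^{(i)}$ be the $i$th block of $x$, and let $x^{[i]}$ be obtained from $x$ by setting blocks $1,\ldots,i$ to zero. For a seed $z=(z_1,\ldots,z_g)$ of length $s=gs_0$, define $E(x,z)=(w_1,\ldots,w_g)$, where
$$w_i=E_0(x^{[i]},z_i)+x^{(i)}.$$
Given $z$, the output, and the coordinates outside the blocks, we can solve uniquely for $x^{(g)},x^{(g-1)},\ldots,x^{(1)}$ in turn. So $E$ is balanced.

Let $x$ be uniform on a set of at least $2^k$ strings, where $k=m+2m_0+s_0+\lceil\log(1/\epsilon)\rceil$. Fix $z_1,\ldots,z_{i-1}$. The values of $w_1,\ldots,w_{i-1}$ and $x^{(i)}$ split the set into at most $2^{m}$ classes. The map $x\mapsto x^{[i]}$ is injective on each class, since from $x^{[i]}$ and these values we recover $x^{(i)},x^{(i-1)},\ldots,x^{(1)}$ in turn. The classes of size less than $2^{2m_0+s_0}$ contain at most an $\epsilon$ fraction of the set. On every other class, $\dist(z_i,w_i)\le\epsilon$. Hence the conditional distribution of $(z_i,w_i)$, given the earlier pairs, is on average within $2\epsilon$ of uniform. Adding over $i$ gives a total error of at most $2g\epsilon=1/5$.
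\end{proof}

Thus Lemma \ref{balanced}(a) and Lemma \ref{shorten} both have logarithmic seeds, and these are the two extractors we use to define graphs. Next we show that they give graphs with few nonedges and no large complete family.

\begin{lemma}\label{graph}
Let $E$ be a balanced $(k,1/5)$-extractor, with $k$ an integer and $2^m\ge2^{s+1}b$. Then each vertex of $G_E$ has at most $(n-1)/b$ nonneighbors, and each complete family of breadth at most $d$ has fewer than $2^{k+1+(m+1)(d^2-1)}$ members.
\end{lemma}
\begin{proof}
As $2^\ell<2n$, a vertex has at most $2^s(2^{\ell-m}-1)\le n/b-1\le(n-1)/b$ nonneighbors.

Suppose there is a complete family which is too large. Choose disjoint subfamilies $\cA$ and $\cB$, each with $2^{k+(m+1)(d^2-1)}$ members. List the vertices of each member $A$ as $x_1(A),\ldots,x_d(A)$, with repetitions if $|A|<d$. The members are disjoint, so each map $x_i$ is injective.

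We treat the $d^2$ pairs $(i,j)$ one at a time. At the step for $(i,j)$, apply Lemma \ref{popular} to $X=x_i(\cA)$ and $Y=x_j(\cB)$ to obtain $z$ and $u$. Keep only the $A\in\cA$ with $E(x_i(A),z)=u$ and the $B\in\cB$ with $E(x_j(B),z)=u$. From then on, $x_i(A)$ and $x_j(B)$ are nonadjacent for all $A\in\cA$ and $B\in\cB$. Each step keeps at least a $2^{-m-1}$ fraction of both families. They therefore have at least $2^k$ members before each step, and are nonempty at the end. A surviving $A$ and a surviving $B$ are not joined by an edge, a contradiction.
\end{proof}

\noindent {\bf Proof of Theorem \ref{breadth}:} Let $s=\lceil c\log(10\ell)\rceil$ and $m=\lceil\log b\rceil+s+1$, so that $2^{m+1}\le b(\log n)^{O(1)}$. If $m>\ell$, then $n\le\beta$ for a large enough $C$, and the complete graph has all three properties. Otherwise let $G=G_E$, with $E$ from Lemma \ref{balanced}(a). This graph is explicit. Parts (a) and (b) follow from Lemma \ref{graph}, since
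$$k+1+(m+1)(d^2-1)=(m+1)(d^2+2)+s+2.$$
For (c), take $d=\lfloor\sqrt{\log_\beta n'-3}\rfloor\ge1$. By (b), a complete family of breadth at most $d$ in $G'$ has at most $\beta^{d^2+2}\le n'/\beta$ members. As $d\le\log n$ and $\beta\ge\log^2n$, Lemma \ref{reduce} gives the stated bound. \qed

\vspace{0.1cm}
\noindent {\bf Proof of Theorem \ref{main}:} For (a), use the graph from Theorem \ref{breadth}. We have $\log\beta=(1+o(1))\log b$ and $\log_\beta n\to\infty$, so $h_f(G)\le(1+o(1))n/\sqrt{\log_b n}$. The matching lower bound for all graphs is Proposition \ref{lower} with
$$d=\left\lceil\sqrt{\frac{\log(n\log n)}{\log\left(b/(4\log^2n)\right)}}\,\right\rceil=(1+o(1))\sqrt{\log_b n}.$$

For (b), let $d=\lfloor\sqrt\lambda\rfloor$, and fix $g$ with $d^2+2/g<\lambda$. Take $s$ from Lemma \ref{shorten}, and let $m$ be the least multiple of $g$ with $m\ge\log b+s+1$. Then $m=(1/\lambda+o(1))\log n$, so $m\le\ell$ for large $n$. Let $G=G_E$, with $E$ from that lemma. This graph is explicit. By Lemma \ref{graph}, it has the required density, and each complete family of breadth at most $d$ has at most
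$$n^{(d^2+2/g)/\lambda+o(1)}=o(n)$$
members. Lemma \ref{reduce} gives $h_f(G)\le(1+o(1))n/(d+1)$, and $d+1=\lceil\sqrt\lambda\,\rceil$. Since $(d+1)^2>\lambda$, Proposition \ref{lower} with $d+1$ in place of $d$ gives the matching lower bound. \qed

\section{Colorings with every pattern}\label{sect4}

The color of an edge $xy$ will be $E^*(x,z)+E^*(y,z)$, where $E^*$ is an extractor and the seed $z$ is computed by a short exchange of messages between $x$ and $y$. The main task is to make the $d^2$ seeds arising from two random tuples nearly independent. Our first lemma shows why this suffices.

\begin{lemma}\label{hybrid}
Let $A$ be uniform on a finite set $\cA$, let $x_1,\ldots,x_t:\cA\to\{0,1\}^\ell$ be injective maps, and let $E$ be a $(k,\epsilon)$-extractor with output length $m$. The average, over all choices of seeds $z_1,\ldots,z_t$, of
$$\dist\big(E(x_1(A),z_1),\ldots,E(x_t(A),z_t)\big)$$
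is at most $t\left(\epsilon+2^{k+(t-1)m}/|\cA|\right)$.
\end{lemma}
\begin{proof}
Choose the seeds independently and uniformly, and let $u_i=E(x_i(A),z_i)$. The average in question is $\dist(z_1,u_1,\ldots,z_t,u_t)$. For fixed $z_1,\ldots,z_{i-1}$, the values $u_1,\ldots,u_{i-1}$ split $\cA$ into at most $2^{(i-1)m}$ classes. The probability that $A$ is in a class of size less than $2^k$ is at most $2^{k+(i-1)m}/|\cA|$. On every other class, $\dist(z_i,u_i)\le\epsilon$. Adding these errors over $i$ proves the lemma.
\end{proof}

The second lemma increases the amount of independence. Let $\F$ be the field with $2^s$ elements. Let $S$ be a finite set in which each element $e$ has an integer {\it length} $L_e\ge20$, and write $L(F)=\sum_{e\in F}L_e$. Subsets $S_1,\ldots,S_j$ of $S$ {\it dominate} $S$ if, for every $F\subseteq S$, there is an $i$ with $L(F\cap S_i)\ge\frac23L(F)$. For $u=(u_e)_{e\in S}$, let $u_F=(u_e)_{e\in F}$. The Fourier estimate in the proof is the inner product bound of Chor and Goldreich \cite{CG}, in the blockwise form used in \cite{GLMWZ}.

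\begin{lemma}\label{amplify}
Let $|S|=t\le2^s$, and suppose $S_1,\ldots,S_j$ dominate $S$, where $j\le3$. Let $u$ and $v$ be independent random elements of $\prod_{e\in S}\F^{L_e}$, and let $z_e=\langle u_e,v_e\rangle\in\F$. Then
$$\Ex_u\dist(z_S\mid u)\le\sum_{i=1}^j\big(\dist(u_{S_i})+\dist(v_{S_i})\big)+13t2^{-s}.$$
\end{lemma}
\begin{proof}
We will twice use that $\sum_{\emptyset\ne F\subseteq S}2^{-s|F|}=(1+2^{-s})^t-1\le2t2^{-s}$.

Call a value $a$ of $u$ {\it spread} if $\Pr[u_F=a_F]\le2^{-0.6sL(F)}$ for all nonempty $F\subseteq S$. Suppose this fails for $F$. Choose $i$ such that $F'=F\cap S_i$ has $L(F')\ge\frac23L(F)$. Then $\Pr[u_{F'}=a_{F'}]>2^{-0.9sL(F')}$. For a given $F'$, the values satisfying this last inequality make up at most a fraction $2^{-0.1sL(F')}\le2^{-s|F'|}$ of all values. Taking the union over nonempty $F'\subseteq S_i$ and comparing $u_{S_i}$ with the uniform distribution, we find that the probability $\rho_u$ that $u$ is not spread satisfies
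$$\rho_u\le\sum_{i=1}^j\left(\dist(u_{S_i})+2t2^{-s}\right).$$
Define spread values of $v$, and $\rho_v$, in the same way. The same bound holds for them.

Let $P$ and $Q$ be the distributions of $u$ and $v$ restricted to spread values, without renormalizing. Their marginals $P_F$ and $Q_F$ have total mass at most $1$ and atoms at most $2^{-0.6sL(F)}$, so they have Euclidean norm at most $2^{-0.3sL(F)}$. Let $w\in\F^S$ have support $F\ne\emptyset$. The matrix
$$H_w(a_F,a'_F)=(-1)^{\operatorname{Tr}\left(\sum_{e\in F}w_e\langle a_e,a'_e\rangle\right)},$$
where $\operatorname{Tr}$ is the trace to $\F_2$, is a Hadamard matrix of order $2^{sL(F)}$. By the Cauchy--Schwarz inequality,
$$\sum_aP(a)\Big|\sum_{a'}Q(a')H_w(a_F,a'_F)\Big|\le\|P_F\|_2\,2^{sL(F)/2}\,\|Q_F\|_2\le2^{-0.1sL(F)}\le2^{-2s|F|}.$$
At most $2^{s|F|}$ vectors $w$ have support $F$, so the sum of the left side over all $w\ne0$ is at most $2t2^{-s}$.

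For fixed $a$, the inner sums are the nontrivial Fourier coefficients of the image of $Q$ under the map $v\mapsto z_S$. The sum of their absolute values bounds the $\ell_1$-distance between this image and the uniform measure of the same total mass. Accounting also for the values which are not spread, we get $\Ex_u\dist(z_S\mid u)\le\rho_u+\rho_v+t2^{-s}$, which proves the lemma.
\end{proof}

We now define the coloring. If (\ref{budget}) fails for $d=1$, there is nothing to prove, so by taking $C$ large we may assume that $n$ is large. Let $\ell=\lceil\log n\rceil$ and $m=\lceil\log q\rceil$. Choose, in this order,
$$\sigma=\lceil7\log\ell\rceil,\quad r_0=4\sigma+2,\quad R=r_0+\lceil4\log\ell\rceil,\quad \epsilon=\frac{7^{-R-1}}{100\ell^4},\quad s=\lceil c\log(\ell/\epsilon)\rceil.$$
Then $R$ and $s$ are $O(\log\ell)$, and we have $\sigma\le s\le\ell$ and $2^{-s}\le\epsilon$. Identify $\{0,1\}^s$ with $\F$. Lemma \ref{ext}(a) gives two extractors with error $\epsilon$ and seeds in $\F$: an extractor $E$ with values in $\F^{40}$, and an extractor $E^*$ with values in $\F_2^m$.

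For a vertex $x\in\{0,1\}^\ell$, let $\pi(x)$ be its first $\sigma$ bits, viewed as an element of the field with $2^\sigma$ elements. Let $f_x$ be the polynomial of degree less than $\ell$ whose coefficients are the bits of $x$. The {\it label} of the edge $xy$ is the string of $4\sigma$ bits obtained by writing
$$\big(\pi(x),f_x(\pi(y))\big)\quad\text{and}\quad\big(\pi(y),f_y(\pi(x))\big)$$
in lexicographic order. The endpoints of the edge make simultaneous announcements in rounds $0,1,\ldots,R$.
\begin{itemize}
\item In round $0$, each announces its first $s$ bits. The sum of these two strings is the seed $z^1$.
\item In round $r\ge1$, they announce $u^r=E(x,z^r)$ and $v^r=E(y,z^r)$. In round $1$ they also announce $f_x(\pi(y))$ and $f_y(\pi(x))$, after which the label is known.
\item For $r\ge 1$, the seed $z^{r+1}$ is the inner product of the first $L^r$ coordinates of $u^r$ and $v^r$. Here $L^r=40$ if $2\le r<r_0$ and bit $r-1$ of the label is $1$, and $L^r=20$ otherwise.
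\end{itemize}
Finally, let $u^{R+1}=E^*(x,z^{R+1})$ and $v^{R+1}=E^*(y,z^{R+1})$, which are not announced, and set
$$\chi(x,y)=u^{R+1}+v^{R+1}\in\F_2^m.$$
This is symmetric in $x$ and $y$. Both fields have size polynomial in $\ell$, so $\chi$ is explicit. It suffices to prove Theorem \ref{patterns} for these $2^m$ colors, as we can then compose $\chi$ with a surjection onto $q$ colors.

\vspace{0.1cm}
\noindent {\bf Proof of Theorem \ref{patterns}:} Split the given tuples into two families $\cA$ and $\cB$, each of size at least $2^\ell/\ell^3$. Choose $A=(x_1,\ldots,x_d)\in\cA$ and $B=(y_1,\ldots,y_d)\in\cB$ independently and uniformly. Call a pair $e=(i,j)$ a {\it cell}. There are $d^2\le\ell$ cells. Run the procedure on all the edges $x_iy_j$ at once, writing $u^r_e,v^r_e,z^r_e,L^r_e$ for the values in the cell $e$.

Let $\Pi_r$ be the record of all announcements in rounds $0,\ldots,r$. Given the earlier record, the announcements of the $x_i$ depend only on $A$, and those of the $y_j$ only on $B$. Hence, given $\Pi_r$, the pair $(A,B)$ is uniform on a product $\cA_r\times\cB_r$. For a nonempty set $S$ of cells and $1\le r\le R+1$, let
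$$\delta_r(S)=\dist(u^r_S\mid\Pi_{r-1})+\dist(v^r_S\mid\Pi_{r-1}).$$
This is a function of $\Pi_{r-1}$. We will find a record for which $\delta_{R+1}$ of the set of all cells is less than $1$.

We first check that $\cA_r$ and $\cB_r$ are usually large. Each side announces at most $D=d^2(s+\sigma+40sR)$ bits. For fixed $B$, the possible sets $\cA_r$ partition $\cA$ into at most $2^D$ parts, so $\Ex[1/|\cA_r|]\le2^D/|\cA|$. Let $K=2^{(d^2+1)\max(m,40s)+s}$. Since
$$\log K+D+3\log\ell+\log(1/\epsilon)\le(d^2+1)\left(\log q+O(\log^2\ell)\right),$$
condition (\ref{budget}) with $C$ large gives
\begin{equation}\label{large}
\Ex\big[K/|\cA_r|\big]\le\epsilon\qquad\text{and}\qquad\Ex\big[K/|\cB_r|\big]\le\epsilon\qquad\text{for }0\le r\le R.
\end{equation}
The tuples are disjoint, so each coordinate is an injective function of the tuple. Lemma \ref{hybrid} therefore applies to any set $S$ of cells and to either extractor, and on $\cA_r$ its bound is at most $|S|(\epsilon+K/|\cA_r|)$.

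Let $\eta=30\ell^4\epsilon$. Given the announcements of $A$ in round $0$, the seed $z^1_e$ takes each value with probability at most $\ell^32^{-s}$, because $y_j$ is uniform on at least $2^\ell/\ell^3$ strings. The same holds with the sides exchanged. By Lemma \ref{hybrid} and (\ref{large}), every cell $e$ satisfies
\begin{equation}\label{start}
\Ex\,\delta_1(\{e\})\le4\ell^3\epsilon\le\eta.
\end{equation}

Now let $1\le r\le R$, and fix $\Pi_{r-1}$. This fixes the lengths $L^r_e$. Suppose $S_1,\ldots,S_j$, with $j\le3$, dominate $S$ for these lengths. The announcements of $A$ in round $r$ determine $\cA_r$, and $\dist(u^{r+1}_S\mid\Pi_r)$ is a function of $\cA_r$ and $z^{r+1}_S$ with values in $[0,1]$. Lemma \ref{hybrid} bounds the average of this function over uniform seeds. Lemma \ref{amplify}, applied to the truncations of $u^r_S$ and $v^r_S$, bounds the expected distance of the actual seeds from uniform, given the announcements of $A$. Adding these two bounds, and doing the same for $B$, we obtain
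\begin{equation}\label{step}
\Ex\big[\delta_{r+1}(S)\mid\Pi_{r-1}\big]\le2\sum_{i=1}^j\delta_r(S_i)+\eta_r,
\end{equation}
where
$$\eta_r=26\ell2^{-s}+2\ell\epsilon+\ell\,\Ex\big[K/|\cA_r|+K/|\cB_r|\ \big|\ \Pi_{r-1}\big].$$
By (\ref{large}), $\Ex\,\eta_r\le30\ell\epsilon\le\eta$.

Next we show that the labels are usually distinct. Suppose distinct cells $(i,j)$ and $(i',j')$ have the same label, and assume by symmetry that $i\ne i'$. Then either $\pi(x_i)=\pi(y_{j'})$, or $\pi(y_j)=\pi(y_{j'})$ is a root of the nonzero polynomial $f_{x_i}-f_{x_{i'}}$. Given $A$, each of $\pi(y_j)$ and $\pi(y_{j'})$ takes any one value with probability at most $\ell^32^{-\sigma}$. So the two cells have the same label with probability at most $\ell^42^{-\sigma}\le\ell^{-3}$. All labels are therefore distinct with probability at least $1-1/\ell\ge1/2$.

Call a nonempty set $S$ of cells {\it ready at time $r$} if one of the following holds:
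\begin{enumerate}
\item $|S|=1$;
\item $|S|=2$, and the two labels differ in some position at most $r-2$;
\item $3\le|S|\le2(5/4)^{r-r_0}$, and all $d^2$ labels are distinct.
\end{enumerate}
Whether $S$ is ready at time $r+1$ is determined by $\Pi_{r-1}$. To each $S$ we assign a fixed list of at most three subsets. If $S=\{e\}$, the list consists of $S$. If $S=\{e,e'\}$, it consists of $S$, $\{e\}$, and $\{e'\}$. If $|S|\ge3$, split $S$ into three parts as equally as possible, and list the three unions of two parts. Each of these has size at most $\lceil2|S|/3\rceil\le\frac45|S|$.

We claim that a set $S$ which is ready at time $r+1$ is dominated, for the lengths $L^r_e$, by those sets on its list which are ready at time $r$. This is clear for a single cell, and for a pair which is already ready at time $r$. For any other pair, the labels differ in position $r-1$. The two lengths are then $20$ and $40$, so the two singletons dominate. If $|S|\ge3$, then $r\ge r_0$, all lengths equal $20$, and all three listed sets are ready at time $r$. Each cell of $S$ lies in two of them, so they dominate. This proves the claim.

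Let $I_r(S)$ be the indicator that $S$ is ready at time $r$, and let $\gamma_r=\max_S\Ex[I_r(S)\delta_r(S)]$. By (\ref{start}), $\gamma_1\le\eta$. By the claim and (\ref{step}), $\gamma_{r+1}\le6\gamma_r+\eta$. Thus
$$\gamma_{R+1}\le7^{R+1}\eta=0.3.$$
Since $2(5/4)^{R+1-r_0}\ge\ell\ge d^2$, the set $S$ of all cells is ready at time $R+1$ whenever the labels are distinct. This has probability at least $1/2$, so some record $\Pi_R$ has $\delta_{R+1}(S)\le0.6$.

Fix such a record. The matrix $u^{R+1}_S$ is now a function of $A\in\cA_R$, and $v^{R+1}_S$ is a function of $B\in\cB_R$. Let $U$ and $V$ be their ranges in the group $(\F_2^m)^S$. The densities of $U$ and $V$ sum to at least $2-0.6>1$, so $U$ meets $M-V$. This gives $A\in\cA_R$ and $B\in\cB_R$ with $u^{R+1}_S+v^{R+1}_S=M$. Every pair in $\cA_R\times\cB_R$ produces the record $\Pi_R$, so for these two tuples $\chi(x_i,y_j)=M_{ij}$ for all $i$ and $j$. \qed

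\vspace{0.1cm}
\noindent {\bf Proof of Theorem \ref{colors}:} Use the coloring from Theorem \ref{patterns}, and let $d$ be the largest integer satisfying (\ref{budget}). The hypotheses give $d=(1+o(1))\sqrt{\log_q n}$. Let $G$ be obtained from $K_n$ by deleting one color. Applying Theorem \ref{patterns} to the constant matrices of that color shows that a complete family in $G$ has fewer than $n/\log^2n$ members of each size at most $d$. By Lemma \ref{reduce},
$$h_f(G)\le\frac{n}{d+1}+\frac{d^2n}{\log^2n}=(1+o(1))\frac{n}{\sqrt{\log_q n}}.$$
In an arbitrary $q$-coloring, deleting the least frequent color leaves edge density at least $1-1/q$, and the lower bound in Theorem \ref{main}(a) applies. \qed

\section{Concluding remarks}

$\bullet$ The main open problem is still to construct graphs of fixed density with Hadwiger number $O(n/\sqrt{\log n})$. In Lemma \ref{graph}, making one pair of coordinates nonadjacent shrinks the families by a factor $b(\log n)^{O(1)}$, while in a random graph the probability of a nonedge is $1/b$. The extra factor comes from the number of seeds. It is negligible in the range of Theorem \ref{main}, but it dominates for fixed $b$.

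\vspace{0.1cm}

\noindent $\bullet$ The term $(\log\log n)^2$ in Theorem \ref{patterns} comes from $O(\log\log n)$ rounds with $O(\log\log n)$ bits in each. A version with a bounded number of such rounds would extend Theorem \ref{colors} to the whole range of Theorem \ref{main}(a).

\vspace{0.1cm}

\noindent $\bullet$ Theorem \ref{breadth} controls all large induced subgraphs but only one color, while Theorem \ref{patterns} controls all colors but needs tuples covering many vertices. A common strengthening would be interesting. Already for $d=1$ it would include the explicit construction of Ramsey graphs.

\end{document}
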